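\documentclass[11pt, reqno]{amsart}

\usepackage{amsmath, amsfonts, amssymb, amsthm}
\usepackage[breaklinks]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lmm}{Lemma}
\newtheorem{defn}{Definition}

\newcommand{\rr}{\mathbb{R}}
\newcommand{\ve}{\varepsilon}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\fn}[1]{\|#1\|_{\overline{F}}}

\begin{document}

\title[The graphon criterion for matrix completion]{A short proof and a correction of the graphon criterion for low rank matrix completion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A theorem of Chatterjee says that a convergent sequence of missing patterns admits stable recovery of low rank matrices exactly when its limit graphon is positive almost everywhere. This note gives a proof of about one page, in which an application of Cramer's rule replaces the singular value and block approximation arguments. The necessity half of the theorem needs a correction: it is true if the stability is uniform in the rank, and false under the definition as originally worded. For that definition, the right condition is shown to be that the graphon vanishes on no measurable rectangle of positive measure. Nuclear norm minimization still succeeds under this weaker condition.
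\end{abstract}

\maketitle

\section{Introduction}
Suppose that two large matrices with small rank and bounded entries nearly agree on a given set of positions. For which sets does it follow that they nearly agree overall? Chatterjee~\cite{ch} studied this question with no randomness in the set of positions. A sequence of such sets has, along a subsequence, a limiting density $W:[0,1]^2\to[0,1]$. The main theorem of \cite{ch} asserts that recovery is stable if and only if $W>0$ almost everywhere.

Most of the original proof goes into replacing the set of revealed entries by $W$. The singular value decompositions of the two matrices are truncated, the singular vectors are rounded, a common block structure is extracted, and the number of blocks is balanced against the errors. The purpose of this note is to show that no approximation of the matrices is needed. By Cramer's rule, their difference $D$ is exactly a sum of a bounded number of bounded rank one matrices. Hence so is the entrywise square of $D$. Convergence to $W$ is defined by testing against bounded rank one matrices, so the squared error on the revealed entries is $\int D^2W+o(1)$. Both halves of the theorem follow from this in a few lines.

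One has to be careful about the statement, however. The definition of stable recovery in \cite{ch} allows the tolerance $\delta$ on the revealed entries to depend on the bound on the rank. The proof of necessity given there uses matrices whose rank may grow as $\delta\to0$, so it only excludes a $\delta$ that works for all ranks at once. This gap cannot be filled: with the definition taken literally, the necessity half is false (Theorem~\ref{exthm}). We therefore treat both readings. Theorem~\ref{mainthm} contains the sufficiency half as stated in \cite{ch}, and the full equivalence when $\delta$ is independent of the rank. Theorem~\ref{rectthm} is the correct equivalence for the literal definition.

Sections~\ref{notsec} and~\ref{defsec} fix the terminology, and Section~\ref{resultsec} states the results. Earlier work and some questions are discussed in Sections~\ref{litsec} and~\ref{opensec}. The short proof is entirely contained in Sections~\ref{lemmasec} and~\ref{mainproof}. The last three sections deal with the correction and its consequences.

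\section{Notations}\label{notsec}
Matrices are real, and $\lambda$ is Lebesgue measure on the line or in the plane. We identify an $m\times n$ matrix $A=(a_{ij})$ with the function on the unit square that equals $a_{ij}$ on the \emph{cell} $(\frac{i-1}{m},\frac im]\times(\frac{j-1}{n},\frac jn]$. Vectors are identified with step functions on $[0,1]$ in the same way. An integral with no domain indicated is taken over the whole square or interval. Products and squares under an integral sign are pointwise, and $A^2$ always means the entrywise square. Inside norms, the entrywise product is written $A\circ B$.

We write $\|A\|_\infty$ for $\max|a_{ij}|$, and $\|A\|_*$ for the nuclear norm, which is the sum of the singular values. The averaged Frobenius norm and the cut norm of \cite{ch} are
\[
\fn{A}=\biggl(\int A^2\biggr)^{1/2},\qquad
\|A\|_\Box=\max_{u,v}\biggl|\iint u(x)v(y)A(x,y)\,dx\,dy\biggr|,
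\]
where $u$ ranges over $[-1,1]^m$ and $v$ over $[-1,1]^n$.

\section{Definitions}\label{defsec}
By a \emph{graphon} we mean a Borel function $W:[0,1]^2\to[0,1]$, not necessarily symmetric. Let $W_{m,n}$ be the $m\times n$ matrix of averages of $W$ over the cells. Since an $m\times n$ matrix $A$ is constant on each cell,
\begin{equation}\label{avg}
\int A\,W=\int A\,W_{m,n}.
\end{equation}

Throughout, $P_k$ is an $m_k\times n_k$ matrix of zeros and ones, the ones marking the revealed entries, and $m_k,n_k\to\infty$. The next two definitions are those of \cite{ch}, apart from the uniform variant.

\begin{defn}\label{limdef}
The sequence $\{P_k\}$ \emph{converges} to $W$ if, after suitable permutations of the rows and of the columns of each $P_k$,
\begin{equation}\label{conv}
\|P_k-W_{m_k,n_k}\|_\Box\to0.
\end{equation}
\end{defn}

\begin{defn}\label{recovdef}
The sequence $\{P_k\}$ \emph{admits stable recovery} if for all $K,L,\ve>0$ there is a $\delta>0$ for which the implication
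\begin{equation}\label{stab}
\limsup_{k\to\infty}\fn{(A_k-B_k)\circ P_k}\le\delta
\ \Longrightarrow\
\limsup_{k\to\infty}\fn{A_k-B_k}\le\ve
\end{equation}
holds for all sequences of $m_k\times n_k$ matrices $A_k,B_k$ with ranks at most $K$ and entries in $[-L,L]$. It \emph{admits uniformly stable recovery} if $\delta$ can be chosen independently of $K$.
\end{defn}

In the uniform version the ranks are still bounded along each sequence. Neither property is affected by permuting rows and columns, so in all proofs we assume that \eqref{conv} holds as it stands.

\begin{defn}
A \emph{zero rectangle} of $W$ is a set $X\times Y$ on which $W$ vanishes almost everywhere, where $X,Y\subseteq[0,1]$ are measurable sets of positive measure.
\end{defn}

\section{Results}\label{resultsec}
The first result is Chatterjee's criterion \cite[Theorem 2]{ch}, with the role of the rank made explicit.

\begin{thm}\label{mainthm}
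Let $\{P_k\}$ converge to $W$. Then $\{P_k\}$ admits uniformly stable recovery if and only if $W>0$ almost everywhere. In particular, it admits stable recovery if $W>0$ almost everywhere.
\end{thm}

When $\delta$ may depend on the rank, the only obstruction is a large submatrix in which almost nothing is revealed.

\begin{thm}\label{rectthm}
Let $\{P_k\}$ converge to $W$. Then $\{P_k\}$ admits stable recovery if and only if $W$ has no zero rectangle. If there is a zero rectangle, stable recovery already fails for $K=L=1$.
\end{thm}

The two criteria agree whenever the boundary of $\{W=0\}$ has measure zero, since this set is then either null or has an interior point. This covers block patterns, and all the examples in \cite{ch}. In general they differ.

\begin{thm}\label{exthm}
For every $\alpha\in(0,1)$, there is a sequence $\{P_k\}$ that admits stable recovery and converges to a graphon $W$ with $\lambda(\{W=0\})>1-\alpha$.
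\end{thm}

The necessity half of the criterion is used in \cite[Theorem 3]{ch} to show that a version of the Cand\`es--Recht algorithm~\cite{cr} works whenever recovery is stable. Theorem~\ref{exthm} may raise a doubt about that conclusion. Our last result removes it.

\begin{thm}\label{nucthm}
Let $\{P_k\}$ converge to a graphon with no zero rectangle. For all $q,L,\ve>0$ there is a $\delta>0$ such that \eqref{stab} holds whenever $A_k$ and $B_k$ have nuclear norms at most $q\sqrt{m_kn_k}$ and entries in $[-L,L]$.
\end{thm}

To apply this, let $A_k$ have rank at most $K$ and entries in $[-L,L]$. Let $\widehat A_k$ have the least nuclear norm among matrices with entries in $[-L,L]$ that match the revealed entries of $A_k$. By the Cauchy--Schwarz inequality,
\[
\|\widehat A_k\|_*\le\|A_k\|_*\le L\sqrt{Km_kn_k}.
\]
So Theorems~\ref{rectthm} and~\ref{nucthm} give $\fn{\widehat A_k-A_k}\to0$ for every convergent sequence that admits stable recovery. The passage from convergent sequences to general ones, by extracting subsequences, is the same as in \cite{ch}.

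\section{Some related literature}\label{litsec}
The only earlier proof of the criterion that we know is the one in \cite{ch}. Two of its elementary steps are kept here: separating the small values of $W$ from the others, and testing with the indicator of an approximation to $\{W=0\}$. Its main body, namely Lemmas 1--3 and Theorem 4 there, is replaced by Section~\ref{lemmasec}. That part of \cite{ch} also handles matrices of bounded nuclear norm, which we treat separately in Theorem~\ref{nucthm}.

The idea of using the entrywise square of the error as a test matrix for a deterministic pattern appears in the work of Heiman, Schechtman and Shraibman~\cite{hss}, who use the $\gamma_2$ factorization norm and Grothendieck's inequality. Related estimates are in \cite{ls, fnppw, hz} and \cite[Lemma 1]{wwmc}. Lemma~\ref{cutlmm} is an elementary form of this idea. Their tools, together with John's theorem, would give a better dependence on the rank, but any dependence is enough for us. What we use in their place is Lemma~\ref{faclmm}, the classical determinant argument behind Auerbach bases, known in numerical analysis as the maximal volume principle~\cite{gostz}.

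Sets that meet every non-null rectangle in positive measure were studied by Erd\H{o}s and Oxtoby~\cite{eo}. The one in Section~\ref{exproof} is the standard example based on Steinhaus's theorem on difference sets~\cite{st}. Lemma~\ref{rectlmm} is a simple instance of the virtual continuity of kernels, for which see Vershik, Zatitskiy and Petrov~\cite{vzp}. We are not aware of an earlier appearance of Theorems~\ref{rectthm}--\ref{nucthm}.

\section{Open problems}\label{opensec}
The proof of Theorem~\ref{mainthm} gives an explicit $\delta$, but the proofs of Theorems~\ref{rectthm} and~\ref{nucthm} do not. This suggests two questions.
\begin{enumerate}
\item Let $h(c)$ be the infimum of $\int_{X\times Y}W$ over measurable rectangles of area at least $c$. What is the best $\delta$ in Theorem~\ref{rectthm}, in terms of $h$, $K$, $L$ and $\ve$?
\item For a given $h$, how much smaller must $\delta$ be when the bound on the rank is replaced by a bound on the nuclear norm?
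\end{enumerate}

\section{Towards the proof of Theorem \ref{mainthm}}\label{lemmasec}

\begin{lmm}\label{faclmm}
A matrix $D$ of rank $r$ with entries in $[-1,1]$ can be written as $\sum_{s=1}^r u_sv_s^T$, where all the vectors $u_s$ and $v_s$ have entries in $[-1,1]$.
\end{lmm}
\begin{proof}
We may assume that $r\ge1$. Write $D=UV$, where $U$ has $r$ columns and rank $r$. Among the $r\times r$ matrices formed from rows of $U$, let $G$ maximize $|\det G|$. Then $G$ is invertible and
\[
D=(UG^{-1})(GV).
\]
By Cramer's rule, each entry of $UG^{-1}$ equals $\det G'/\det G$, where $G'$ is $G$ with one row replaced by a row of $U$. So it lies in $[-1,1]$. The rows of $GV$ are rows of $D$, so their entries lie in $[-1,1]$ too. Let $u_s$ be the columns of $UG^{-1}$ and $v_s^T$ the rows of $GV$.
\end{proof}

\begin{lmm}\label{cutlmm}
Suppose that \eqref{conv} holds. If the $m_k\times n_k$ matrices $D_k$ have uniformly bounded ranks and entries, then
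\[
\fn{D_k\circ P_k}^2=\int D_k^2\,W+o(1)\quad\text{as }k\to\infty.
\]
\end{lmm}
\begin{proof}
By scaling, assume that $\|D_k\|_\infty\le1$. Squaring the sum in Lemma~\ref{faclmm} expresses $D_k^2$ as a sum of $\rank(D_k)^2$ products $u(x)v(y)$, where $u$ and $v$ are vectors with entries in $[-1,1]$. Using $P_k^2=P_k$, then \eqref{avg}, and then the definition of the cut norm, we get
\begin{align*}
\biggl|\fn{D_k\circ P_k}^2-\int D_k^2\,W\biggr|
&=\biggl|\int D_k^2\,(P_k-W_{m_k,n_k})\biggr|\\
&\le\rank(D_k)^2\,\|P_k-W_{m_k,n_k}\|_\Box\to0.\qedhere
\end{align*}
\end{proof}

\section{Proof of Theorem \ref{mainthm}}\label{mainproof}
Suppose that $W>0$ almost everywhere. Given $L$ and $\ve$, choose $\eta>0$ with $4L^2\lambda(\{W<\eta\})\le\ve^2/2$, and put $\delta:=\ve\sqrt{\eta/2}$. This does not involve $K$. Let $A_k$ and $B_k$ be as in Definition~\ref{recovdef}, satisfying the left side of \eqref{stab}. The matrix $D_k:=A_k-B_k$ has rank at most $2K$ and entries in $[-2L,2L]$. Thus, pointwise,
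\[
D_k^2\le\eta^{-1}D_k^2\,W+4L^2\,1_{\{W<\eta\}}.
\]
Integrating and applying Lemma~\ref{cutlmm} gives
\[
\limsup_{k\to\infty}\fn{D_k}^2\le\frac{\delta^2}{\eta}+\frac{\ve^2}{2}=\ve^2.
\]

Conversely, suppose that $W$ vanishes almost everywhere on a set $Z$ of positive measure, and let $\delta>0$ be arbitrary. Choose a finite disjoint union $T$ of products of intervals such that
\begin{equation}\label{approx}
\lambda(T\,\Delta\,Z)<\min\{\delta^2,\lambda(Z)/2\}.
\end{equation}
Let $A_k:=0$, and let $B_k$ have entries $1_T(i/m_k,j/n_k)$. The rank of $B_k$ is at most the number of products making up $T$. Off the boundary of $T$, which is a null set, $B_k\to1_T$ pointwise. By bounded convergence and Lemma~\ref{cutlmm},
\[
\fn{B_k}^2\to\lambda(T)>\frac{\lambda(Z)}2,\qquad
\fn{B_k\circ P_k}^2\to\int_TW\le\lambda(T\setminus Z)<\delta^2.
\]
So for $L=1$ and $\ve=\sqrt{\lambda(Z)/2}$, no $\delta$ makes \eqref{stab} true for all $K$.\qed

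\section{Proof of Theorem \ref{rectthm}}\label{rectproof}
Rectangles enter through the following observation.

\begin{lmm}\label{rectlmm}
Let $f$ and $g$ be measurable maps from $[0,1]$ to a separable real Hilbert space, and let $F(x,y):=\langle f(x),g(y)\rangle$. If $F\ge0$ almost everywhere, $\int FW=0$ and $\int F>0$, then $W$ has a zero rectangle.
\end{lmm}
\begin{proof}
The set $\{F>0\}$ has positive measure, and $W=0$ almost everywhere on it. By separability, the open set $\{(a,b):\langle a,b\rangle>0\}$ is a countable union of products $U\times V$ of open balls. Hence $\{F>0\}$ is a countable union of rectangles $f^{-1}(U)\times g^{-1}(V)$, and one of these has positive measure.
\end{proof}

We also use three basic facts about weak convergence in $L^2$. Bounded sequences have weakly convergent subsequences. Weak limits of nonnegative functions are nonnegative. Finally, if $a_k\to a$ and $b_k\to b$ weakly on $[0,1]$, then $a_k(x)b_k(y)\to a(x)b(y)$ weakly on the square. The last fact holds because the sequence is bounded in $L^2$ and converges against product functions, whose span is dense.

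\begin{proof}[Proof of Theorem \ref{rectthm}]
Suppose that $Z=X\times Y$ is a zero rectangle. Then \eqref{approx} can be achieved with $T=X'\times Y'$, where $X'$ and $Y'$ are finite unions of intervals. The matrices $B_k$ of Section~\ref{mainproof} now have rank at most one, whatever $\delta$ is. So stable recovery fails with $K=L=1$.

Conversely, suppose that stable recovery fails for some $K$, $L$ and $\ve$. For each $l\ge1$, take a pair of sequences violating \eqref{stab} with $\delta=1/l$. From this pair pick one index $k_l>k_{l-1}$ at which the difference has averaged Frobenius norm more than $\ve$, while its product with $P_{k_l}$ has norm at most $2/l$. After relabeling the indices, dividing by $2L$ and renaming $\ve$, we have matrices $D_k$ of rank at most some fixed $r$, with
\begin{equation}\label{bad}
\|D_k\|_\infty\le1,\qquad\fn{D_k}\ge\ve,\qquad\fn{D_k\circ P_k}\to0.
\end{equation}
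Write $D_k(x,y)=\sum_{s=1}^ru_{k,s}(x)v_{k,s}(y)$ as in Lemma~\ref{faclmm}, adding zero terms if necessary. Pass to a subsequence along which
\begin{equation}\label{weak}
u_{k,s}u_{k,t}\to f_{st},\qquad v_{k,s}v_{k,t}\to g_{st}\qquad\text{weakly in }L^2[0,1]
\end{equation}
for all $s$ and $t$. Then $D_k^2$ converges weakly to
\[
F(x,y):=\sum_{s,t}f_{st}(x)g_{st}(y).
\]
Therefore $F\ge0$ almost everywhere, $\int F\ge\ve^2$, and $\int FW=0$ by Lemma~\ref{cutlmm} and \eqref{bad}. Lemma~\ref{rectlmm}, applied in $\rr^{r^2}$, gives a zero rectangle.
\end{proof}

\section{Proof of Theorem \ref{exthm}}\label{exproof}
Let $O\subseteq\rr$ be an open set that contains the rationals and has $\lambda(O)<\alpha$. Define $W(x,y):=1_O(x-y)$. Then $\int W\le\lambda(O)$, so $W$ vanishes on a set of measure more than $1-\alpha$.

Take any $X,Y\subseteq[0,1]$ of positive measure, and let $\phi(t):=\lambda(X\cap(Y+t))$. The function $\phi$ is nonnegative, and it is continuous because translation is continuous in $L^1$. Its integral over $\rr$ is $\lambda(X)\lambda(Y)>0$. So $\phi$ is positive on an open interval, and this interval meets $O$ in a nonempty open set. By Fubini's theorem,
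\[
\int_{X\times Y}W=\int_O\phi(t)\,dt>0.
\]
Thus $W$ has no zero rectangle.

Let $P_k$ be obtained by rounding each entry of $W_{k,k}$ to a nearest point of $\{0,1\}$. Since $W$ also takes values in $\{0,1\}$, we have $|P_k-W_{k,k}|\le|W-W_{k,k}|$ pointwise. Hence
\[
\|P_k-W_{k,k}\|_\Box\le\int|W-W_{k,k}|\to0.
\]
(The last limit is clear for continuous functions. It extends to $W$ because they are dense in $L^1$ and cell averaging is a contraction of $L^1$.) So $\{P_k\}$ converges to $W$, and it admits stable recovery by Theorem~\ref{rectthm}.\qed

\section{Proof of Theorem \ref{nucthm}}\label{nucproof}
Let $W$ be the limit graphon, and suppose that the conclusion fails. As in Section~\ref{rectproof}, after renaming $q$ and $\ve$ we get matrices $D_k$ that satisfy \eqref{bad} and $\|D_k\|_*\le q\sqrt{m_kn_k}$. Let $\sigma_{k,1}\ge\sigma_{k,2}\ge\cdots$ be the singular values of $D_k/\sqrt{m_kn_k}$, followed by zeros. Their sum is at most $q$, and so $\sigma_{k,s}\le q/s$. The singular value decomposition gives
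\[
D_k(x,y)=\sum_{s\ge1}u_{k,s}(x)v_{k,s}(y),\qquad\int u_{k,s}^2=\int v_{k,s}^2=\sigma_{k,s},
\]
where each of the families $\{u_{k,s}\}_s$ and $\{v_{k,s}\}_s$ is orthogonal. We have
\[
\sigma_{k,s}|u_{k,s}(x)|=\biggl|\int D_k(x,y)v_{k,s}(y)\,dy\biggr|\le\sigma_{k,s}^{1/2},
\]
and the same bound holds for $v_{k,s}$.

Pass to a subsequence along which $\sigma_{k,s}\to\sigma_s$ for every $s$, and let $I:=\{s:\sigma_s>0\}$. For each $s\in I$, the last display bounds $u_{k,s}$ and $v_{k,s}$ uniformly for large $k$. By a diagonal argument we may therefore assume \eqref{weak} for all $s,t\in I$.

Let $I_r:=I\cap\{1,\ldots,r\}$, and let $D_{k,r}$ be the part of the decomposition of $D_k$ indexed by $I_r$. By orthogonality,
\[
\limsup_{k\to\infty}\fn{D_k-D_{k,r}}^2=\limsup_{k\to\infty}\sum_{s>r}\sigma_{k,s}^2\le\frac{q^2}{r}.
\]
For fixed $r$, the matrices $D_{k,r}$ have uniformly bounded ranks and entries, and $D_{k,r}^2$ converges weakly to $F_r(x,y):=\sum_{s,t\in I_r}f_{st}(x)g_{st}(y)$. So Lemma~\ref{cutlmm}, \eqref{bad} and the triangle inequality give
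\begin{equation}\label{trunc}
F_r\ge0,\qquad\int F_rW\le\frac{q^2}{r},\qquad\biggl(\int F_r\biggr)^{1/2}\ge\ve-\frac{q}{\sqrt r}.
\end{equation}

It remains to let $r\to\infty$. For every rational $c$, the function $f_{ss}+2cf_{st}+c^2f_{tt}$ is a weak limit of squares, and so is nonnegative almost everywhere. Hence $f_{st}^2\le f_{ss}f_{tt}$ almost everywhere. It follows that the norm of $f(x):=(f_{st}(x))_{s,t\in I}$ in $\ell^2(I\times I)$ is at most $\sum_{s\in I}f_{ss}(x)$, whose integral is $\sum_{s\in I}\sigma_s\le q$. The same is true of $g(y):=(g_{st}(y))_{s,t\in I}$. Thus $F_r$ converges almost everywhere to $F(x,y):=\langle f(x),g(y)\rangle$, and is dominated by the integrable function $\|f(x)\|\,\|g(y)\|$. By \eqref{trunc}, $F\ge0$ almost everywhere, $\int FW=0$ and $\int F\ge\ve^2$. Lemma~\ref{rectlmm} now produces a zero rectangle, contrary to the hypothesis.\qed

\end{document}
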